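\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remi}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\stp}[1]{\paragraph{$\diamond$ Step #1:}}

\title{Estimation of evolutionary distances from unaligned sequences\\
with insertions and deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two sequences of length about $n$ related by the
Thorne--Kishino--Felsenstein process with equal insertion and deletion rates.
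Their alignment is not observed. Let $d$ be their evolutionary distance and $a$
the number of deletions per site. We prove that the optimal precision for $d$ is
$(e^{d}+\sqrt a\,e^{2d})/\sqrt n$, up to logarithmic factors, and that it is
reached by the logarithm of an empirical covariance. At a general fixed distance,
the available guarantees were no better than $n^{-1/4}$. For fixed rates,
distances can be estimated up to $\frac14\ln n$ and no further, against
$\frac12\ln n$ for aligned data. We deduce that maximum likelihood recovers a
phylogeny and its edge parameters, the latter at rate $n^{-1/2}$ up to logarithms.
\end{abstract}

\section{Introduction}

Inference from sequences that evolve by substitutions, insertions and deletions
goes back to \citet{TKF}. In their model, known as TKF91, sites die, give birth
and change letter, so that the length of the sequence is a branching process with
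immigration. They proposed to maximize the likelihood summed over all alignments.
The theory is much less complete than for aligned sequences, where a distance $d$
is estimated from $n$ sites with an error of order $e^d/\sqrt n$, see e.g.\
\citet{ESSW}. \citet{AGM} studied maximum likelihood in pair hidden Markov models,
which include TKF91. They proved consistency under a divergence condition, and
verified it when the parameter changes the mean direction of the alignment or the
letter frequencies. Other cases were examined by simulation. The evolutionary
parameters of a balanced model change neither of these two quantities.
\citet{DR} obtained consistent distances and trees without any alignment, by
correlating letter counts in blocks. \citet{GZ} built on such counts to
reconstruct large trees from polylogarithmic sequence lengths. Both papers use
predetermined blocks longer than $\sqrt n$. They thus average fewer than $\sqrt n$
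products, which limits the precision to $n^{-1/4}$. On the negative side, neither
the lengths nor the counts of words of a fixed length allow consistent estimation
\citep{FLR20,FLR22}. When the mutation rates are small, the alignment can be
approximated from exact word matches \citep{GS}. For the deletion channel,
\citet{JP} showed that a random sequence and its image share a positive amount of
information per site at every fixed deletion probability below one.

To our knowledge, two questions have remained open. How precisely, and how far,
can a distance be estimated from unaligned sequences? Does maximum likelihood
converge to the evolutionary parameters, and at which speed? We answer both for
equal insertion and deletion rates. Our first contribution is the optimal
precision
\begin{equation}\label{rate}
\eps_n(d,a):=\frac{e^{d}+\sqrt a\,e^{2d}}{\sqrt n},
\end{equation}
up to powers of $\ln n$ (Theorems \ref{upper} and \ref{lower}). The precision is
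thus nearly parametric at every fixed distance. However, insertions and deletions
square the sequence length needed to reach a large distance, from $e^{2d}$ to
$e^{4d}$. Our second contribution concerns trees. We prove that maximum likelihood
is consistent with a nearly parametric rate (Theorem \ref{ml}), and we find the
length beyond which a long branch cannot be placed (Theorem \ref{branch}).

The estimator shares features with those of \citet{BMR} for Galton--Watson processes with
correlated immigration. There, the covariance between two generations decays
geometrically. The decay rate is read from a ratio of covariances, or from the
logarithm of one of them, and unwanted dependence is removed by a sufficiently
long lag. The method works while the covariance exceeds $n^{-1/2}$, that is, over
a logarithmic number of generations. Here too the parameters are a logarithm and a
ratio of covariances. The new difficulty is that the site with which a given site
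is correlated is unknown. We locate it from an earlier block, lagged beyond the
range of dependence, so that the search creates no bias.

Several ingredients are borrowed. Aligning by block correlations is an idea
of \citet{HPP} in trace reconstruction. Our lower bound treats the likelihood as a
directed polymer, a viewpoint due to \citet{HL}. The scale $n^{-1/4}$ is that of
\citet{AKQ}, and path intersections were used for detection bounds by
\citet{ACHZ}. The passage from tests to likelihood methods is classical
\citep{LC}.

Section \ref{sec:model} describes the model and Section \ref{sec:prelim} collects
preliminary results. The estimator is constructed in Section \ref{sec:est} and
shown to be optimal in Section \ref{sec:opt}. Section \ref{sec:tree} deals with
maximum likelihood and trees, and Section \ref{sec:num} gives some orders of
magnitude. Proofs are in Appendix \ref{sec:app}.

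\section{Model, notation and assumptions}\label{sec:model}

Let $\mathcal A$ be an alphabet of $q\ge2$ letters and $\pi$ a probability on
$\mathcal A$. A word evolves as follows, independently over its sites.
\begin{itemize}
\item Each site is deleted at rate $\mu$.
\item Each site inserts a new site on its right at rate $\lambda$. So does an
immortal source placed at the left end. New letters have law $\pi$.
\item Each letter is redrawn from $\pi$ at rate $\nu$.
\end{itemize}
We observe the initial word $X$ and the word $Y$ at time $t$, and nothing else.
The following assumptions hold throughout.
\begin{itemize}
\item[\bf(A1):] $\lambda=\mu$.
\item[\bf(A2):] $\pi$ is known, $\pi_*:=\min_u\pi(u)>0$, and $X$ consists of $n$
independent letters of law $\pi$.
\end{itemize}
The law $\PP_{n,a,d}$ of $(X,Y)$ depends on the two unknown parameters
\[
a:=\mu t,\qquad d:=(\mu+\nu)t,\qquad 0\le a\le d .
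\]
Both are additive along a lineage, and we call $d$ the \emph{distance}. We write
\[
\ell:=\ln n,\qquad \alpha:=\frac a{1+a},\qquad \varrho:=(1+a)e^{-d}.
\]
The symbols $C,c$ denote positive constants that may change from line to line.
These constants, and the meaning of ``$n$ large'', depend only on $\pi$ and on the
exponent $\gamma>0$ in error probabilities $n^{-\gamma}$, unless stated otherwise.

\begin{remi}
Assumption (A1) is the long sequence limit of the stationary model, whose mean
length $\lambda/(\mu-\lambda)$ is of order $n$ when $1-\lambda/\mu$ is of order
$1/n$. The relative entropy of the process with rates $\lambda<\mu$ with respect
to the balanced one is at most $a(n+1+a)(1-\lambda/\mu)^2$. For $a\le\ell$,
Theorems \ref{upper} and \ref{lower} therefore hold in that regime too, with all
probabilities changed by $O(\sqrt{a/n})$.
\end{remi}

\section{Preliminary results}\label{sec:prelim}

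\subsection{Expansion for $Y$}

The word $Y$ is the concatenation of the descendants of the source and of the
sites $1,\dots,n$. Let $\xi_0,\xi_1,\dots,\xi_n$ be the sizes of these families.
Put $I_i=1$ if site $i$ is alive at time $t$ and was never redrawn, and $I_i=0$
otherwise. The starting position and the \emph{offset} of family $i$ are
\[
J_i:=1+\xi_0+\dots+\xi_{i-1},\qquad D_i:=J_i-i .
\]
We call $\G:=\sigma(\xi_0,(\xi_i,I_i)_{1\le i\le n})$ the \emph{genealogy}, and
$(i,J_i)$ a \emph{match} when $I_i=1$. Matches never cross. The transition
probabilities of \citet{TKF} read as follows under (A1).

\begin{prop}[Family expansion]\label{family}
The variables $\xi_0,(\xi_1,I_1),\dots,(\xi_n,I_n)$ are independent. We have
$\PP(\xi_0=k)=(1-\alpha)\alpha^k$ for $k\ge0$ and, for $i,k\ge1$,
\[
\PP(\xi_i=0)=\alpha,\qquad \PP(\xi_i=k)=(1-\alpha)^2\alpha^{k-1},\qquad
\PP(I_i=1\mid\xi_i=k)=\varrho .
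\]
Given $\G$, the two letters of a match are equal. Apart from these
identifications, all letters of $X$ and $Y$ are independent with law $\pi$.
\end{prop}

\subsection{Correlations between $X$ and $Y$}

Fix a function $\phi:\mathcal A\to\mathbb R$ with mean $0$ and variance $1$ under
$\pi$. Put $x_i=\phi(X_i)$ and $y_j=\phi(Y_j)$, with $y_j=0$ outside
$\{1,\dots,|Y|\}$. For $i<n$ define
\[
Z^{(1)}_{ij}=x_iy_j,\quad Z^{(2)}_{ij}=x_ix_{i+1}y_jy_{j+1},\qquad
I^{(1)}_i=I_i,\quad I^{(2)}_i=I_iI_{i+1}\one_{\{\xi_i=1\}} .
\]
By Proposition \ref{family}, the means $r_k:=\EE I_i^{(k)}$ are $r_1=e^{-d}$ and
$r_2=e^{-2d}/(1+a)$. Hence
\begin{equation}\label{ident}
d=-\ln r_1,\qquad a=r_1^2/r_2-1 .
\end{equation}

\begin{lemm}\label{chaos}
Let $k\in\{1,2\}$. Conditionally on $\G$, the mean of $Z^{(k)}_{ij}$ is
$I_i^{(k)}\one_{\{j=J_i\}}$. Moreover, for every $\G$-measurable finite set
$\mathcal R$ of pairs $(i,j)$ and every $p\ge2$, the sum
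$F=\sum_{\mathcal R}Z^{(k)}_{ij}$ satisfies
\[
\EE\big(|F-\EE(F\mid\G)|^p\,\big|\,\G\big)^{1/p}\le Cp^{k}\sqrt{|\mathcal R|}.
\]
\end{lemm}

\begin{lemm}\label{regular}
Let $a\le\ell$ and $n$ be large. With probability at least $1-n^{-\gamma}$:
\begin{itemize}
\item[(i)] $n/2\le|Y|\le2n$;
\item[(ii)] $|D_i-D_{i'}|\le C\big(\sqrt{a|i-i'|\ell}+\ell^2\big)$ for all
$1\le i,i'\le n$;
\item[(iii)] $\big|\sum_{i\in B}I^{(k)}_i-r_k|B|\big|\le C\sqrt{|B|\ell}$ for
$k=1,2$ and all intervals $B\subset\{1,\dots,n-1\}$.
\end{itemize}
\end{lemm}

These lemmas are proved in Appendices \ref{app:chaos} and \ref{app:regular}.

\section{Estimation with unknown alignment}\label{sec:est}

By Lemma \ref{chaos}, summing $Z^{(k)}_{ij}$ over a window of $W$ values of $j$
that contains $J_i$, and averaging over $i$, estimates $r_k$ with an error of
order $\sqrt{W/n}$. For $a$ of order one, a window fixed in advance must have
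width $\sqrt n$, which explains the rate $n^{-1/4}$. On a block of $L$ sites the
offset moves only by about $\sqrt L$. We therefore estimate it locally.

Let $A\in[0,\ell]$ be an upper bound for $a$. The choice $A=\ell$ is always
possible in the range of distances considered below. For $L$ a power of two, put
\[
W=W_L:=\big\lceil\ell\sqrt{AL}+\ell^3\big\rceil,\qquad
\tau=\tau_L:=\ell^2\sqrt{LW},\qquad S:=\lfloor(n-1)/L\rfloor .
\]
We only use scales $L$ with $5W\le L\le n/8$. For $1\le s\le S$, let
$B_s=\{(s-1)L+1,\dots,sL\}$, and for $h\in\mathbb Z$ define
\[
T_s(h):=\sum_{i\in B_s}\ \sum_{|j-i-h|\le W}Z^{(1)}_{ij},\qquad
U^{(k)}_s(h):=\sum_{i\in B_s}\ \sum_{|j-i-h|\le 2W}Z^{(k)}_{ij}.
\]
The scale $L$ is \emph{accepted} if $\max_hT_s(h)\ge\tau$ for all $s\le S$. In that
case $\hat h_s$ denotes the smallest maximizer of $T_s$. At the smallest accepted
scale we set
\begin{equation}\label{estimator}
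\hat r_k:=\frac1{(S-3)L}\sum_{s=4}^{S}U_s^{(k)}(\hat h_{s-3}),\qquad
\hat d:=-\ln\hat r_1,\qquad \hat a:=\hat r_1^2/\hat r_2-1 .
\end{equation}
The estimators take arbitrary values when they are not defined by these formulas.
They are computable in polynomial time. The lag of three blocks is what separates
the letters used to choose a window from the letters summed in it.

\begin{theorem}[Speed of convergence]\label{upper}
Let $\gamma>0$ and $n$ be large. Assume that $a\le A\le\ell$ and
$\ell^6\eps_n(d,A)\le1$. Then, with $\PP_{n,a,d}$-probability at least
$1-n^{-\gamma}$,
\[
|\hat r_k-r_k|\le\tfrac12\,\ell^6e^{-d}\eps_n(d,A)\quad(k=1,2),
\qquad |\hat d-d|\le\ell^6\eps_n(d,A).
\]
\end{theorem}

The proof is in Appendix \ref{app:upper}. No knowledge of $d$ is required. If
$(a,d)$ stays in a compact set and $A$ is a constant bound for $a$ on that set,
then \eqref{ident} shows that $\hat a$ and $\hat d$ both have an error
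$O(\ell^6/\sqrt n)$.

\section{Optimality of the rate}\label{sec:opt}

Let $\I_n(a,d)$ be the Fisher information about $d$ in $(X,Y)$ when $a$ is known.
Put $\omega:=n\varrho^4/\alpha$, with $\omega=\infty$ if $a=0$.

\begin{prop}\label{fisher}
If $\varrho\le1/2$, then
$\I_n(a,d)\le C\min\{n\varrho^2,\ \omega+\sqrt\omega\}$.
\end{prop}

The first bound holds even when the alignment is observed. The second one measures
the cost of not observing it. The proof is in Appendix \ref{app:fisher}. Denote by
$\PP_{n,a,\infty}$ the law under which $|Y|$ is distributed as before, but all
letters of $X$ and $Y$ are independent.

\begin{theorem}[Lower bound]\label{lower}
Assume that $\varrho\le1/2$, which holds as soon as $d\ge a+1$. Let
$\delta=c\min\{1,(1+a)^{-5/2}\eps_n(d,a)\}$, with $c$ a small constant. Then every
estimator $\tilde d$ satisfies
\[
\max_{d'\in\{d,\,d+2\delta\}}\PP_{n,a,d'}\big(|\tilde d-d'|\ge\delta\big)\ge\tfrac14 .
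\]
Moreover,
$\|\PP_{n,a,d}-\PP_{n,a,\infty}\|_{\rm TV}\le C(\omega^{1/2}+\omega^{1/4})$.
\end{theorem}

The proof is in Appendix \ref{app:lower}. Taking $A=a$ in Theorem \ref{upper}, the
two bounds agree up to a power of $\ln n$. The choice $A=\ell$ also does when $a$
is bounded away from zero. Formula \eqref{rate} shows that insertions and
deletions start to matter when $a$ exceeds $e^{-2d}$. The next statement follows
by substituting $a=\mu d/(\mu+\nu)$ in the two theorems.

\begin{cor}[Range of estimable distances]\label{range}
Fix $\mu>0$ and $\nu\ge0$, and let $d=d_n$. If $\limsup d_n/\ln n<1/4$, then
$\hat d-d_n\to0$ in probability, with $A=\ell$. If $\liminf d_n/\ln n>1/4$, then
$\|\PP_{n,a,d}-\PP_{n,a,\infty}\|_{\rm TV}\to0$: asymptotically, the letters carry
no information beyond the lengths.
\end{cor}

\begin{remi}
We do not determine the exact logarithmic factors, nor the optimal precision for
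$a$ at large distances. The first part of Theorem \ref{lower} varies the
substitution rate. If the ratio $\mu/\nu$ is known, Corollary \ref{range} still
applies, but we do not prove that \eqref{rate} is a lower bound below the
threshold.
\end{remi}

\section{Maximum likelihood and trees}\label{sec:tree}

Let $\mathcal T$ be a binary tree with leaves $1,\dots,N$, where $N\ge2$. Leaf $1$
carries a word as in (A2). This word evolves away from leaf $1$, independently on
different edges, with parameters $\theta_e=(a_e,d_e)$ on edge $e$. Only the words
$X^1,\dots,X^N$ at the leaves are observed. The case $N=2$ is the model of Section
\ref{sec:model}. Let $p_\vartheta$ be the probability of the observations under
$\vartheta=(\mathcal T,(\theta_e)_e)$.

\begin{theorem}[Maximum likelihood]\label{ml}
Fix $N$, $\gamma>0$ and a compact set $\Theta\subset\{0<a\le d\}$. Let
$\hat\vartheta$ maximize $p_\vartheta$ over all binary trees and all
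$\theta_e\in\Theta$. For $n$ large, and uniformly over true parameters in this
set, with probability at least $1-n^{-\gamma}$,
\[
\hat{\mathcal T}=\mathcal T\qquad\text{and}\qquad
\max_e|\hat\theta_e-\theta_e|\le C\,\frac{(\ln n)^6}{\sqrt n}.
\]
Here the constants also depend on $N$ and $\Theta$.
\end{theorem}

\begin{theorem}[Placement of a long branch]\label{branch}
Let $N=4$, with the same rates $\mu>0$ and $\nu\ge0$ on all edges. Suppose that the
edge leading to leaf $4$ has length $d_n$, and that the other edges have fixed
positive lengths.
\begin{itemize}
\item[(i)] If $\limsup d_n/\ln n<1/4$, the topology can be recovered with
probability tending to one.
\item[(ii)] If $\liminf d_n/\ln n>1/4$, there are two such trees, with different
topologies, for which the total variation distance between the laws of the
observations tends to zero.
\end{itemize}
\end{theorem}

These theorems are proved in Appendices \ref{app:ml} and \ref{app:branch}.

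\section{Numerical illustration}\label{sec:num}

The table gives $n\eps_n(d,a)^2$, which is the order of the length needed for an
error of order one. These are values of formula \eqref{rate}, without constants or
logarithms. No simulation was performed. The tuning in Section \ref{sec:est} is
chosen for the proofs and is too conservative for realistic lengths.

\begin{center}
\begin{tabular}{lcccc}
\hline
 & $d=1$ & $d=2$ & $d=3$ & $d=4$\\
\hline
$a=0$ & $7.4$ & $55$ & $4.0\times10^2$ & $3.0\times10^3$\\
$a=d/10$ & $26$ & $1.0\times10^3$ & $5.8\times10^4$ & $3.8\times10^6$\\
\hline
\end{tabular}
\end{center}

\appendix
\section{Appendix: Proofs of the main results}\label{sec:app}

We use two published inequalities for a function $F$ of finitely many independent
letters of law $\pi$. We write $\|F\|_p=(\EE|F|^p)^{1/p}$ for $p\ne0$.
\begin{itemize}
\item[\bf(H1)] \citep[Chapter 10]{OD} If $F$ is a sum of functions that each depend
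on at most $j$ letters, then $\|F\|_p\le(p/\pi_*)^{j/2}\|F\|_2$ for $p\ge2$.
\item[\bf(H2)] \citep{MOS} Let $\mathcal N_\rho$ be the Markov operator that keeps
each letter with probability $\rho$ and otherwise redraws it, independently. If
$F>0$, $p'<p<1$ and $\rho\le(1-p)/(1-p')$, then
$\|\mathcal N_\rho F\|_{p'}\ge\|F\|_p$.
\end{itemize}

\subsection{Proof of Lemma \ref{chaos}}\label{app:chaos}

Condition on $\G$ and merge the two letters of each match into one variable. The
resulting variables are independent with law $\pi$. Discard the terms that involve
a position outside $Y$. In $Z^{(k)}_{ij}$ each variable occurs at most twice, and
the mean vanishes unless each occurs exactly twice. Since matches do not cross,
this happens if and only if $(i+v,j+v)$ is a match for $0\le v<k$. The mean is then
$1$, which proves the first claim.

Call a term \emph{free} if it involves $2k$ distinct variables. A free term can be
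correlated only with a term that contains all its variables, and there is a bounded
number of these. Two terms that are not free can be correlated only if they share a
variable. A term that is not free contains a match, so its indices $(i,j)$ are
determined by any one of its variables up to a bounded number of choices. Thus each
term is correlated with a bounded number of others. The terms are bounded, so the
conditional variance of $F$ is at most $C|\mathcal R|$. We conclude by (H1) with
$j=2k$. \qed

\subsection{Proof of Lemma \ref{regular}}\label{app:regular}

Proposition \ref{family} gives, for $i\ge1$ and $|s|\le1/(4(1+a))$,
\begin{equation}\label{mgf}
\EE e^{s(\xi_i-1)}=1+\frac{a(e^s-1)^2e^{-s}}{1-a(e^s-1)}\le e^{4as^2}.
\end{equation}
By Chernoff's bound, a sum of $m$ variables $\xi_i-1$ exceeds
$4\sqrt{amu}+4(1+a)u$ in absolute value with probability at most $2e^{-u}$. Take
$u=C\ell$ and a union bound over intervals. This gives (ii). Together with
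$\PP(\xi_0\ge k)\le e^{-k/(1+a)}$, it also gives (i). Finally, the variables
$I_i^{(k)}$ with $i$ of a given parity are independent, so (iii) follows from
Hoeffding's inequality and a union bound. \qed

\subsection{Proof of Theorem \ref{upper}}\label{app:upper}

Fix a genealogy for which Lemma \ref{regular} holds with exponent $\gamma+1$. All
probabilities below are conditional on it. For $n$ large, (ii) implies at every
scale that
\begin{equation}\label{drift}
|D_i-D_{i'}|\le W/2\qquad\text{whenever }|i-i'|\le4L .
\end{equation}
Put $i_s=(s-1)L+1$ and $H_s=\{h\in\mathbb Z:|h-D_{i_s}|\le3W/2\}$. Let $\tilde h_s$
be the smallest maximizer of $T_s$ over $H_s$. This is not a statistic, since $H_s$
depends on the genealogy.

\stp1 we locate the maximizers. By Lemma \ref{chaos},
\[
\EE T_s(h)=\#\{i\in B_s:\ I_i=1,\ |D_i-h|\le W\}.
\]
By (i), there are at most $n^3$ triples $(L,s,h)$ for which $T_s(h)$ is not an
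identically zero function of the letters. Apply Lemma \ref{chaos} with
$p=(\gamma+4)\ell$ and Markov's inequality. With probability at least
$1-n^{-\gamma-1}$,
\begin{equation}\label{score}
|T_s(h)-\EE T_s(h)|\le C\ell\sqrt{LW}\le\tau/2\qquad\text{for all }L,s,h .
\end{equation}
Suppose that \eqref{score} holds and that $L$ is accepted. Every maximizer $h$ of
$T_s$ then has $\EE T_s(h)>0$. So $|D_i-h|\le W$ for some $i\in B_s$, and
$h\in H_s$ by \eqref{drift}. Hence $\hat h_s=\tilde h_s$ for all $s$.

\stp2 we exhibit an accepted scale. Write $r=e^{-d}$ and $\eps=\eps_n(d,A)$. Let
$L^*$ be the smallest power of two not less than
\[
L_0:=64\big(A\ell^{10}r^{-4}+\ell^7r^{-2}\big).
\]
At this scale $r^2L\ge8\ell^5\sqrt{AL}$ and $r^2L\ge16\ell^7$. Since
$W\le\ell\sqrt{AL}+2\ell^3$, we get $r^2L\ge4\ell^4W$, that is, $rL\ge2\tau$. In
particular $L^*\ge5W$. Also $L^*\le128\,\ell^{10}n\eps^2\le n/8$ for $n$ large. By
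\eqref{drift}, \eqref{score} and Lemma \ref{regular}(iii),
\[
T_s(D_{i_s})\ge rL-C\sqrt{L\ell}-\tau/2\ge\tau .
\]
Thus $L^*$ is accepted on the event \eqref{score}. The scale used in
\eqref{estimator} is then at most $L^*$, so that its window satisfies
\begin{equation}\label{window}
\sqrt{W/n}\le\sqrt{W_{L^*}/n}\le C\ell^3\big(1+\sqrt A\,r^{-1}\big)/\sqrt n
=C\ell^3r\eps .
\end{equation}

\stp3 we use the lag. Fix a scale $L$. Let cluster $s$ consist of the letters of
the sites in $B_s$ and of their families in $Y$. Cluster $0$ is the family of the
source, and cluster $S+1$ corresponds to the remaining sites. Each match lies
within one cluster, so the clusters are independent.

By \eqref{drift}, consecutive positions $J_{i_s}$ differ by at least $L-W/2$. Let
$i\in B_s$ and $|j-i-D_{i_s}|\le4W$. Then
\[
J_{i_s}-4W\le j<j+1\le J_{i_s}+L+4W .
\]
As $L\ge5W$, each of the positions $j,j+1$ lies outside $Y$ or in one of the
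clusters $s-1,s,s+1$. This has two consequences.
\begin{itemize}
\item The variable $\tilde h_{s-3}$ depends only on clusters $s-4,s-3,s-2$.
\item For $h\in H_{s-3}$ we have $|h-D_{i_s}|\le2W$, so $U^{(k)}_s(h)$ depends only
on clusters $s-1,s,s+1$.
\end{itemize}
Moreover, \eqref{drift} gives $|D_i-h|\le2W$ for all $h\in H_{s-3}$ and
$i\in B_s$. By Lemma \ref{chaos}, the mean of $U_s^{(k)}(h)$ is therefore
$\sum_{i\in B_s}I_i^{(k)}$, whatever $h\in H_{s-3}$. Conditioning on
$\tilde h_{s-3}$, we see that
\[
V_s:=U^{(k)}_s(\tilde h_{s-3})-\sum_{i\in B_s}I^{(k)}_i
\]
is centered, with $\|V_s\|_p\le Cp^k\sqrt{LW}$.

\stp4 we sum over the blocks. The variable $V_s$ depends only on clusters $s-4$ to
$s+1$. The $V_s$ with $s$ in a given residue class modulo $6$ are thus independent.
For independent centered variables, symmetrization and the inequalities of
Khintchine and Minkowski give
$\|\sum V_s\|_p\le2\sqrt p\,(\sum\|V_s\|_p^2)^{1/2}$. Hence
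\[
\Big\|\sum_{s=4}^SV_s\Big\|_p\le Cp^{k+1/2}\sqrt{nW}.
\]
Take $p=(\gamma+2)\ell$. With probability at least $1-n^{-\gamma-1}$, we have
$|\sum_sV_s|\le C\ell^{5/2}\sqrt{nW}$ for $k=1,2$ and all scales simultaneously.
Now use Step 1, Lemma \ref{regular}(iii), the inequality $(S-3)L\ge n/2$ and
\eqref{window}. For $n$ large,
\[
|\hat r_k-r_k|\le C\ell^{5/2}\sqrt{W/n}\le C\ell^{11/2}r\eps\le\tfrac12\ell^6r\eps .
\]
The bound on $\hat d$ follows from $|\ln(1+u)|\le2|u|$ for $|u|\le1/2$. The total
probability of the excluded events is at most $3n^{-\gamma-1}\le n^{-\gamma}$. \qed

\subsection{Proof of Proposition \ref{fisher}}\label{app:fisher}

Revealing additional variables can only increase the Fisher information. We shall
reveal functions of the family sizes, whose law does not depend on $d$. Note that
$\partial_d=-\varrho\,\partial_\varrho$. Put
\[
K(u,v):=\one_{\{u=v\}}/\pi(u)-1,\qquad u,v\in\mathcal A .
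\]
This kernel is centered in each argument, satisfies $K\ge-1$, and has second moment
$q-1$ under $\pi\otimes\pi$. Given all family sizes, the pairs $(X_i,Y_{J_i})$ with
$\xi_i\ge1$ are independent with density $1+\varrho K$ with respect to
$\pi\otimes\pi$. The other letters are uninformative. Each pair carries information
\begin{equation}\label{complete}
\varrho^2\,\EE_{\pi\otimes\pi}\frac{K^2}{1+\varrho K}\le2(q-1)\varrho^2 .
\end{equation}
This proves $\I_n\le Cn\varrho^2$. For the second bound, let $a>0$ and
$m_0:=\lfloor c_0\alpha\varrho^{-4}\rfloor$, where $c_0$ is a small constant chosen
below. If $m_0=0$, then $\omega\ge c_0n$ and the first bound suffices. We assume
that $m_0\ge1$.

\stp1 we reveal part of the genealogy. Reveal $\xi_0$ and the set of sites with
$\xi_i\ge1$. Cut this set into consecutive groups of $m_0$ sites, the last one
being possibly shorter. Reveal the total family size of each group. Given these
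variables, the groups are independent and their informations add up.

Consider a group of $m\le m_0$ sites with total size $M$. Let
$1=G_1<\dots<G_m\le M$ be the starting positions of its families, and put
$G_{m+1}=M+1$. The vector of increments of $G$ is uniform among the compositions of
$M$ into $m$ positive parts. Call the group \emph{typical} if
$M-m\ge\alpha m/2$. Before $M$ is revealed, $M-m$ dominates a binomial variable
with parameters $(m,\alpha)$. So the group is atypical with probability at most
$e^{-\alpha m/8}$. By \eqref{complete}, this case contributes at most
\begin{equation}\label{atypical}
C\varrho^2me^{-\alpha m/8}\le C\varrho^2\sqrt{m/\alpha}
\end{equation}
to the expected information of the group. In Steps 2 and 3 the group is typical.

\stp2 we count coincidences. Let $G'$ be an independent copy of $G$ and
$R:=\#\{u\le m:G_u=G'_u\}$. We prove that
\begin{equation}\label{collide}
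\EE\binom Rk\le\beta^k\quad(k\ge0),\qquad\text{where }\beta:=C\sqrt{m/\alpha}\ge1 .
\end{equation}
Put $b=m/M$ and $\kappa=b/\sqrt{1-b}$. Since $1-b\ge\alpha/3$, we have
$\kappa\le\sqrt{3/\alpha}$. The increments of $G$ are distributed as $m$
independent geometric variables on $\{1,2,\dots\}$ with success probability $b$,
conditioned on their sum being $M$. Let $g_\Delta$ be the mass function of a sum of
$\Delta$ such variables, without conditioning. We claim that
\begin{equation}\label{local}
\max g_\Delta\le2\kappa/\sqrt\Delta,\qquad g_m(M)\ge\kappa/(8\sqrt m).
\end{equation}
The first inequality is clear for $\Delta=1$. The squared modulus of the geometric
characteristic function is $(1+4\kappa^{-2}\sin^2(s/2))^{-1}$. For $\Delta\ge2$,
Fourier inversion and Bernoulli's inequality give
\[
\max g_\Delta\le\frac1{2\pi}\int_{\mathbb R}
\frac{ds}{1+2\Delta s^2/(\pi\kappa)^2}\le\frac{2\kappa}{\sqrt\Delta},
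\]
where $\pi$ is here the usual number. Next, $g_m(M)=b\,\PP(\mathsf B=m)$, where
$\mathsf B$ is binomial with parameters $(M,b)$. This law has mean and mode $m$,
and variance $v=m(1-b)\ge1/2$. By Chebyshev's inequality, it gives mass at least
$3/4$ to a set of at most $6\sqrt v$ integers. Hence
$\PP(\mathsf B=m)\ge1/(8\sqrt v)$, and \eqref{local} follows.

Let $k\ge1$, $1=u_0<u_1<\dots<u_k<u_{k+1}=m+1$ and $\Delta_j=u_{j+1}-u_j$. By
\eqref{local},
\[
\PP\big(G_{u_j}=G'_{u_j},\ 1\le j\le k\big)
\le\frac{\prod_{j=0}^k\max g_{\Delta_j}}{g_m(M)}
\le16\,(2\kappa)^k\sqrt m\,\prod_{j=0}^k\Delta_j^{-1/2}.
\]
One of the $\Delta_j$ is at least $m/(k+1)$, and it is determined by the others.
Summing over $u_1,\dots,u_k$, and using $\sum_{\Delta\le m}\Delta^{-1/2}\le2\sqrt m$,
we get
\[
\EE\binom{R-1}k\le16\,(k+1)^{3/2}(4\kappa\sqrt m)^k .
\]
Since $\binom Rk=\binom{R-1}k+\binom{R-1}{k-1}$, this proves \eqref{collide}.

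\stp3 we bound the information of a typical group. Relabel its letters as
$X_1,\dots,X_m$ and $Y_1,\dots,Y_M$. All norms in this step refer to the law $Q$
under which these letters are independent. Their density with respect to $Q$ is
\[
F_\varrho=\EE_G\prod_{u=1}^m\big(1+\varrho K(X_u,Y_{G_u})\big)
=\sum_{k=0}^m\varrho^k\Phi_k,\qquad
\Phi_k:=\sum_{|V|=k}\EE_G\prod_{u\in V}K(X_u,Y_{G_u}).
\]
Each product in $\Phi_k$ is centered in each of its $2k$ letters. The products
indexed by $(V,G)$ and $(V',G')$ are thus orthogonal unless $V=V'$ and
$G(V)=G'(V)$. By monotonicity, the latter forces $G_u=G'_u$ for all $u\in V$.
Therefore the $\Phi_k$ are orthogonal, and
\[
\|\Phi_k\|_2^2=(q-1)^k\,\EE\binom Rk\le(q\beta)^k,\qquad
\mathcal N_\rho\Phi_k=\rho^{2k}\Phi_k .
\]
Since $m\le m_0$, we have $\varrho^2\le\varrho^2\beta\le C\sqrt{c_0}$. For $c_0$
small, it follows that $36\varrho<1$, that $\|F_{36\varrho}\|_2^2\le2$ and, by
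(H1), that
\[
\|\varrho\,\partial_\varrho F_\varrho\|_4
\le\sum_{k\ge1}k\Big(\frac{4\varrho\sqrt{q\beta}}{\pi_*}\Big)^k\le C\varrho\sqrt\beta .
\]
It remains to control small values of $F_\varrho$. The function $F_{36\varrho}$ is
a positive density, and $F_\varrho=\mathcal N_{1/6}F_{36\varrho}$. For any density
$F$, H\"older's inequality gives
$1\le(\EE_QF^{1/2})^{2/3}(\EE_QF^2)^{1/3}$, that is,
$\|F\|_{1/2}\ge\|F\|_2^{-2}$. By (H2) with $p=1/2$ and $p'=-2$,
\[
\|1/F_\varrho\|_2^{-1}=\|F_\varrho\|_{-2}\ge\|F_{36\varrho}\|_{1/2}\ge\tfrac12 .
\]
By the Cauchy--Schwarz inequality, the information of the group is
\begin{equation}\label{typical}
\EE_Q\frac{(\varrho\,\partial_\varrho F_\varrho)^2}{F_\varrho}
\le\|\varrho\,\partial_\varrho F_\varrho\|_4^2\,\|1/F_\varrho\|_2
\le C\varrho^2\sqrt{m/\alpha}.
\end{equation}

\stp4 we add up the groups. There are at most $n/m_0$ full groups, and at most one
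shorter group, of size at most $n$. Also $m_0\ge c_0\alpha\varrho^{-4}/2$. By
\eqref{atypical} and \eqref{typical},
\[
\I_n\le C\varrho^2\alpha^{-1/2}\big(n/\sqrt{m_0}+\sqrt n\big)
\le C(\omega+\sqrt\omega). \qed
\]

\subsection{Proof of Theorem \ref{lower}}\label{app:lower}

The sample space is countable, and each point probability is a polynomial in
$\varrho$. Bounding total variation by the Hellinger distance and using
Minkowski's inequality, we get for $d<d'\le\infty$
\begin{equation}\label{tv}
\|\PP_{n,a,d}-\PP_{n,a,d'}\|_{\rm TV}\le\frac12\int_d^{d'}\sqrt{\I_n(a,s)}\,ds .
\end{equation}
When $d$ is replaced by $s$, the quantity $\omega$ is multiplied by $e^{-4(s-d)}$.
Proposition \ref{fisher} and \eqref{tv} with $d'=\infty$ give the second claim.
For the first one, note that $\omega+\sqrt\omega\le1+2\omega$ and
\[
\min\{n\varrho^2,\omega\}\le\frac{4n}{(\varrho^{-1}+\sqrt\alpha\,\varrho^{-2})^2}
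\le\frac{4(1+a)^5}{\eps_n(d,a)^2}.
\]
Thus $\I_n(a,s)\le C(1+(1+a)^5\eps_n(d,a)^{-2})$ for all $s\ge d$. If $c$ is small,
the right side of \eqref{tv} is at most $1/2$ for $d'=d+2\delta$. The events
$\{|\tilde d-d|<\delta\}$ and $\{|\tilde d-d'|<\delta\}$ are disjoint. Hence the
two error probabilities add up to at least $1/2$. \qed

\subsection{Proof of Theorem \ref{ml}}\label{app:ml}

\stp1 we change the root. Let $\theta_{ij}=(a_{ij},d_{ij})$ be the sum of the
$\theta_e$ along the path from $i$ to $j$. Under (A1), the process satisfies
detailed balance for the infinite measure $\mathbf m(w)=\prod_u\pi(w_u)$ on finite
words. Give the word at the root the measure $\mathbf m$. By reversibility, the
resulting measure on the words at all vertices does not depend on the choice of the
root. Our model is its restriction to $\{|X^1|=n\}$. Taking $i$ as the root and
dropping this restriction, we obtain for every set $E$ of pairs of words
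\begin{equation}\label{reroot}
\PP_\vartheta\big((X^i,X^j)\in E\big)\le
\PP_\vartheta\big(|X^i|\notin[n/2,2n]\big)
+\sum_{n/2\le k\le2n}\PP_{k,a_{ij},d_{ij}}(E).
\end{equation}
Let $\tilde\theta_{ij}$ be the estimator $(\hat a,\hat d)$ computed from
$(X^i,X^j)$, with $A$ a constant bound for all possible $a_{ij}$. By Theorem
\ref{upper}, Lemma \ref{regular}(i) and \eqref{reroot}, there is
$\eta=C\ell^6/\sqrt n$ such that, uniformly in $\vartheta$,
\begin{equation}\label{tests}
\PP_\vartheta\Big(\max_{i<j}|\tilde\theta_{ij}-\theta_{ij}|>\eta\Big)
\le n^{-\gamma-12N-1}.
\end{equation}

\stp2 we discretize the likelihood. Write $p_\vartheta$ as a sum over histories,
each made of the words at all vertices and the genealogies on all edges. Let
$p^*_\vartheta$ be the sum over histories whose words all have length at most
$n^2$. By \eqref{mgf} and the geometric tail of $\xi_0$, we have
$0\le p_\vartheta-p^*_\vartheta\le e^{-cn^2}$. In such a history, the parameters
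enter through at most $Cn^2$ factors of the form $\alpha$, $1-\alpha$, $\varrho$ or
$1-\varrho$. Their logarithms are Lipschitz on $\Theta$. For a given topology,
$\ln p_\vartheta^*$ is therefore $Cn^2$-Lipschitz in the edge parameters.

Let $\vartheta^0$ be the true parameter. At most $q^{(2n+1)N}$ data sets have all
their lengths bounded by $2n$. So, with probability at least $1-2n^{-\gamma-1}$,
the observed data satisfy
\[
p_{\vartheta^0}\ge n^{-\gamma-1}q^{-(2n+1)N}\ge2e^{-cn^2},
\]
and then $p^*_{\hat\vartheta}\ge p_{\vartheta^0}/2$. For each topology choose an
$n^{-3}$-net of the edge parameters. For $n$ large these nets contain at most
$n^{12N}$ points in total. The net point $\vartheta$ nearest to $\hat\vartheta$,
with the same topology, satisfies $p_\vartheta\ge p_{\vartheta^0}/3$.

\stp3 we exclude distant points. Let
$E_0=\{\max_{i<j}|\tilde\theta_{ij}-\theta^0_{ij}|\le\eta\}$. If
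$\max_{i<j}|\theta_{ij}-\theta^0_{ij}|>2\eta$, then \eqref{tests} gives
\[
\PP_{\vartheta^0}\big(E_0\cap\{p_\vartheta\ge p_{\vartheta^0}/3\}\big)
\le3\,\PP_\vartheta(E_0)\le3n^{-\gamma-12N-1}.
\]
Sum over the nets. With probability at least $1-n^{-\gamma}$, all path sums of
$\hat\vartheta$ are within $3\eta$ of the true ones.

Let $f>0$ be the minimum of $d$ on $\Theta$. For any four leaves, the smallest of
the three sums $d_{ij}+d_{kl}$ identifies their topology, and it lies at least $2f$
below the two others. A binary tree is determined by these quartet topologies
\citep{SS}. Hence $\hat{\mathcal T}=\mathcal T$ as soon as $3\eta<f/2$. Each edge
parameter is then a fixed linear combination of at most four path sums, which
completes the proof. \qed

\subsection{Proof of Theorem \ref{branch}}\label{app:branch}

For (i), apply Theorem \ref{upper} to each pair of leaves, with $A=\ln|X^i|$, and
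use \eqref{reroot}. All six distances are estimated with an error $o(1)$ in
probability. Comparing the three sums $d_{ij}+d_{kl}$ gives the topology.

For (ii), fix a tree on the leaves $1,2,3$. Attach leaf $4$ at an interior point of
the edge leading either to leaf $2$ or to leaf $3$. Let $N_2$ and $N_3$ be the
lengths of the words at these two points. They are $n+O_{\PP}(\sqrt n)$, and each of
these words has independent letters given its length. Given the word at the point
of attachment, $X^4$ is independent of the rest of the tree. By the second part of
Theorem \ref{lower}, we may thus replace the letters of $X^4$ by independent ones,
at a cost $o(1)$ in total variation. It remains to couple the two possible lengths
of $X^4$.

Measure time so that $\mu=1$. These lengths are the values at time $a_n\to\infty$
of two chains started from $N_2$ and $N_3$, with birth rate $k+1$ and death rate $k$
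in state $k$. Run them independently until they meet, and together afterwards. Put
$t_n=\min(a_n,\ell)$. Each chain minus the elapsed time is a martingale, with
variance $O(nt_n)$ at time $t_n$. By Doob's inequality, both chains stay above $n/2$
until $t_n$ with probability tending to one. Before they meet, their difference is
a symmetric simple random walk, whose jump rate is then at least $2n$. This walk
starts at distance $O_\PP(\sqrt n)$ from zero, and $nt_n/n\to\infty$. It therefore
hits zero before $t_n$ with probability tending to one. \qed

\begin{thebibliography}{99}\small

\bibitem[Alberts et~al.(2014)]{AKQ}
Alberts, T., Khanin, K. and Quastel, J. (2014). The intermediate disorder regime
for directed polymers in dimension $1+1$. \emph{Ann. Probab.} 42, 1212--1256.

\bibitem[Arias-Castro et~al.(2008)]{ACHZ}
Arias-Castro, E., Cand\`es, E.~J., Helgason, H. and Zeitouni, O. (2008). Searching
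for a trail of evidence in a maze. \emph{Ann. Statist.} 36, 1726--1757.

\bibitem[Arribas-Gil et~al.(2006)]{AGM}
Arribas-Gil, A., Gassiat, E. and Matias, C. (2006). Parameter estimation in
pair-hidden Markov models. \emph{Scand. J. Statist.} 33, 651--671.

\bibitem[Boubacar Ma\"{\i}nassara and Rabehasaina(2024)]{BMR}
Boubacar Ma\"{\i}nassara, Y. and Rabehasaina, L. (2024). Estimation of subcritical
Galton Watson processes with correlated immigration. arXiv:2404.12137.

\bibitem[Daskalakis and Roch(2013)]{DR}
Daskalakis, C. and Roch, S. (2013). Alignment-free phylogenetic reconstruction:
sample complexity via a branching process analysis. \emph{Ann. Appl. Probab.} 23,
693--721.

\bibitem[Erd\H{o}s et~al.(1999)]{ESSW}
Erd\H{o}s, P.~L., Steel, M.~A., Sz\'ekely, L.~A. and Warnow, T.~J. (1999). A few
logs suffice to build (almost) all trees (I). \emph{Random Structures Algorithms}
14, 153--184.

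\bibitem[Fan et~al.(2020)]{FLR20}
Fan, W.-T.~L., Legried, B. and Roch, S. (2020). Impossibility of consistent
distance estimation from sequence lengths under the TKF91 model. \emph{Bull. Math.
Biol.} 82.

\bibitem[Fan et~al.(2022)]{FLR22}
Fan, W.-T.~L., Legried, B. and Roch, S. (2022). Impossibility of phylogeny
reconstruction from $k$-mer counts. \emph{Ann. Appl. Probab.} 32.

\bibitem[Ganesh and Sy(2020)]{GS}
Ganesh, A. and Sy, A. (2020). Near-linear time edit distance for indel channels.
In \emph{Proc. WABI 2020}.

\bibitem[Ganesh and Zhang(2019)]{GZ}
Ganesh, A. and Zhang, Q. (2019). Optimal sequence length requirements for
phylogenetic tree reconstruction with indels. In \emph{Proc. STOC 2019}.

\bibitem[Holden et~al.(2018)]{HPP}
Holden, N., Pemantle, R. and Peres, Y. (2018). Subpolynomial trace reconstruction
for random strings and arbitrary deletion probability. In \emph{Proc. COLT 2018}.

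\bibitem[Hwa and L\"assig(1996)]{HL}
Hwa, T. and L\"assig, M. (1996). Similarity detection and localization.
\emph{Phys. Rev. Lett.} 76, 2591--2594.

\bibitem[Jeong and Pernice(2026)]{JP}
Jeong, R. and Pernice, F. (2026). The random subsequence model and uniform codes
for the deletion channel. Preprint.

\bibitem[Le~Cam(1973)]{LC}
Le~Cam, L. (1973). Convergence of estimates under dimensionality restrictions.
\emph{Ann. Statist.} 1, 38--53.

\bibitem[Mossel et~al.(2013)]{MOS}
Mossel, E., Oleszkiewicz, K. and Sen, A. (2013). On reverse hypercontractivity.
\emph{Geom. Funct. Anal.} 23, 1062--1097.

\bibitem[O'Donnell(2014)]{OD}
O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University
Press.

\bibitem[Semple and Steel(2003)]{SS}
Semple, C. and Steel, M. (2003). \emph{Phylogenetics}. Oxford University Press.

\bibitem[Thorne et~al.(1991)]{TKF}
Thorne, J.~L., Kishino, H. and Felsenstein, J. (1991). An evolutionary model for
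maximum likelihood alignment of DNA sequences. \emph{J. Mol. Evol.} 33, 114--124.

\end{thebibliography}
\end{document}
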